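\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Zarankiewicz Bound for Intersection Hypergraphs of Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chan, Keller and Smorodinsky proved that a $K_{t,\ldots,t}$-free intersection hypergraph of $r$ families of $n$ axis-parallel boxes in $\R^d$ has $O_{r,d}(tn^{r-1}(\frac{\log n}{\log\log n})^{d-1})$ hyperedges. This bound is sharp in both $n$ and $t$.

We give a short proof of their theorem that uses no earlier results and no induction. It consists of a labelling of the hyperedges and a marking argument, and it is the same for all $r$ and $d$. We also give a short proof, from the shallow cutting lemma, of the bound $O_r(tn^{r-1}\log n)$ for pseudo-discs. This recovers their bound for $r=3$ and improves it for $r\geq 4$.
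\end{abstract}

\section{Introduction}

\subsection{Background}

\noindent\textbf{The problem for graphs.}
By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, a $K_{t,t}$-free bipartite graph with $n$ vertices on each side has $O_t(n^{2-1/t})$ edges. Geometric graphs often satisfy much smaller bounds. For incidences between points and axis-parallel boxes in $\R^d$, Chan and Har-Peled~\cite{CH} proved the bound $O_d(tn(\frac{\log n}{\log\log n})^{d-1})$, which is attained by a construction of Chazelle~\cite{Cha}. Keller and Smorodinsky~\cite{KS} treated two families of rectangles. The bound $O(tn)$ is known for horizontal and vertical segments~\cite{COZ,HMST} and for two families of $y$-monotone pseudo-discs~\cite{HMST}.

\medskip\noindent\textbf{The problem for hypergraphs.}
The \emph{intersection hypergraph} $H$ of families $A_1,\ldots,A_r$ has the hyperedge set
\[
\E(H)=\{(e_1,\ldots,e_r)\in A_1\times\cdots\times A_r : e_1\cap\cdots\cap e_r\neq\emptyset\}.
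\]
It is \emph{$K^r_{t,\ldots,t}$-free} if $\E(H)$ contains no product $T_1\times\cdots\times T_r$ of $t$-element sets. For arbitrary hypergraphs with parts of size $n$, Erd\H{o}s~\cite{Erd} showed that this condition allows $O_{r,t}(n^{r-1/t^{r-1}})$ hyperedges. For boxes, Basit et al.~\cite{BCSTT} reduced this to $n^{r-1}$ times a power of $\log n$ that grows with $r$, and Chan, Keller and Smorodinsky~\cite{CKS} found the exact order of magnitude. Later, Chao et al.~\cite{CDLSW} determined when boxes that are flat in prescribed directions admit the bound $O_r(tn^{r-1})$, and Gou et al.~\cite{GMMTY} obtained bounds of the form $n^{r-1}(\log n)^{O(1)}$ in a model-theoretic setting. We know of no proof of the sharp bound other than the one in~\cite{CKS}.

\subsection{Our results}

\noindent\textbf{Axis-parallel boxes.}
Our main purpose is to give a simple proof of the following theorem. Boxes are closed, and general position is not required. Logarithms are to base $2$, and $n\geq 4$ throughout.

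\begin{theorem}[{\cite[Theorem 1.1]{CKS}}]\label{thm:boxes}
For $r,t,d\geq 2$, every $K^r_{t,\ldots,t}$-free intersection hypergraph $H$ of $r$ families of $n$ axis-parallel boxes in $\R^d$ satisfies
\[
|\E(H)|=O_{r,d}\left(tn^{r-1}\left(\frac{\log n}{\log\log n}\right)^{d-1}\right).
\]
\end{theorem}

The proof in~\cite{CKS} begins with a lopsided bound for graphs, obtained by several divide-and-conquer recurrences on top of the credit scheme of~\cite{COZ} for segments. It then passes to hypergraphs through a biclique cover lemma and an induction over constraints graphs.

We charge each hyperedge directly to a \emph{line}, that is, to a choice of $r-1$ of its boxes. Coordinates $2,\ldots,d$ are used to label the hyperedges so that few labels occur on any line. Coordinate $1$ is used to show that a line has to pay for only $2t$ hyperedges of each label.

Several of the ideas are borrowed. Chan and Har-Peled~\cite{CH} gained the $\log\log n$ factors by using a tree of polylogarithmic degree to reduce to points and three-sided rectangles. Our Lemma~\ref{lem:mark} is a hypergraph form of the linear bound for that case (see~\cite{CH,COZ}), and its proof uses the familiar device of discarding the first few $1$-entries in each row and column of a matrix (see, e.g.,~\cite{FH}). The two interval decompositions in Claim~\ref{cl:tree} are classical in range searching~\cite{BM}. Flat boxes, and bounds proportional to the number of lines, appear in~\cite{CDLSW}. Our contribution is Lemma~\ref{lem:mark} for general $r$, together with the labelling of Lemma~\ref{lem:label}, which treats all kinds of intersections at once.

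\medskip\noindent\textbf{Pseudo-discs.}
The paper~\cite{CKS} contains a second, independent theorem. Jordan regions form a family of \emph{pseudo-discs} if any two of their boundaries share at most two points. As in~\cite{CKS}, we take the regions to be \emph{$y$-monotone} (their intersections with vertical lines are connected) and in general position.

\begin{theorem}\label{thm:pd}
Let $r,t\geq 2$, and let $A_1,\ldots,A_r$ be families of size $n$ that together form a family of $y$-monotone pseudo-discs in general position. If their intersection hypergraph $H$ is $K^r_{t,\ldots,t}$-free, then $|\E(H)|=O_r(tn^{r-1}\log n)$.
\end{theorem}

For every $r\geq 3$, this implies the bound $O_r(tn^{r-1}(\log n)^{r-2})$ of~\cite[Theorem 1.2]{CKS}. For $r=2$, that bound is a theorem of~\cite{HMST}, which is quoted in~\cite{CKS} and which we do not reprove. Our proof shares the shallow cutting lemma with~\cite{CKS}, but avoids the lopsided graph bound, the clipping of regions and the induction on $r$.

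\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:box} is devoted to boxes and Section~\ref{sec:pd} to pseudo-discs. The two sections are independent.

\section{Intersection Hypergraphs of Boxes}\label{sec:box}

Let $H$ be as in Theorem~\ref{thm:boxes}, with families $A_1,\ldots,A_r$. After normalizing the boxes in Section~\ref{sec:norm}, we bound the size of a `monotone' set of hyperedges in Section~\ref{sec:mark} and partition $\E(H)$ into such sets in Section~\ref{sec:label}.

\subsection{Flat boxes and lines}\label{sec:norm}

The \emph{$c$-side} of a box is its projection to the $c$-th axis. For each $c$, sort the $2rn$ endpoints of the $c$-sides, putting left endpoints first in case of a tie, and replace each endpoint by its position in the list. Intervals have a common point exactly when all their left endpoints precede all their right endpoints, so $H$ does not change.

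Given a hyperedge $e$, let $i_c$ be the index for which the $c$-side of $e_{i_c}$ has the largest left endpoint. At the cost of a factor $r^d$, we count only the hyperedges with one fixed vector $(i_1,\ldots,i_d)$. For every $c$, shrink the $c$-side of each box of $A_{i_c}$ to its left endpoint. This keeps the hyperedges that we count and creates no new ones.

Hence, from now on we assume that the $c$-side of each $a\in A_{i_c}$ is a single point $x_c(a)$, and that the points and endpoints on each axis are distinct integers in $[1,2rn]$. For a tuple $e\in A_1\times\cdots\times A_r$, put
\[
p_c(e)=x_c(e_{i_c}),\qquad J_c(e)=\bigcap_{j\neq i_c}(\text{the $c$-side of }e_j).
\]
Then $e$ is a hyperedge if and only if $p_c(e)\in J_c(e)$ for all $c$.

A \emph{$j$-line} is a set of $n$ tuples obtained by fixing all entries except the $j$-th. Altogether there are $rn^{r-1}$ lines. By the definitions,
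\begin{equation}\label{eq:const}
\text{along a $j$-line, $J_c$ is constant if $j=i_c$, and $p_c$ is constant if $j\neq i_c$.}
\end{equation}

\subsection{Bounding a monotone set of hyperedges}\label{sec:mark}

\begin{definition}
Let $F\subseteq\E(H)$ and $B_j=\{e_j:e\in F\}$. We call $F$ \emph{monotone} if $B_1,\ldots,B_r$ can be linearly ordered so that the following holds: whenever $e\in F$ and $e'\in B_1\times\cdots\times B_r$ satisfy $e'_j\preceq e_j$ for all $j$, we have $p_c(e')\in J_c(e')$ for $c=2,\ldots,d$.
\end{definition}

Note that the definition requires nothing of the first coordinate.

\begin{lemma}\label{lem:mark}
If a monotone set $F$ meets $\ell$ lines, then $|F|\leq 2t\ell$.
\end{lemma}

\begin{proof}
Write $i=i_1$ and $x=x_1$. For $a\in B_i$, consider the boxes $a'\prec a$ of $B_i$ with $x(a')>x(a)$. If there are at least $t$ of them, let $S^+(a)$ consist of the $t$ for which $x(a')$ is closest to $x(a)$. Define $S^-(a)$ in the same way with $x(a')<x(a)$. For each sign, let
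\[
F^\pm=\{e\in F: S^\pm(e_i)\text{ is defined and }x(S^\pm(e_i))\subseteq J_1(e)\}.
\]
Order the hyperedges of $F$ on each $j$-line by their $j$-th entries, and mark the following ones (or as many as exist):
\begin{itemize}
\item on each $i$-line, the first $2t$ hyperedges of $F$;
\item on each other line, the first $t$ hyperedges of $F^+$ and the first $t$ of $F^-$.
\end{itemize}
At most $2t\ell$ hyperedges are marked. Suppose that some $e\in F$ is not.

The $i$-line through $e$ supplies $2t$ boxes $a'\prec e_i$ with $x(a')\in J_1(e)$. At least $t$ of these points lie on the same side of $x(e_i)$, say the right. Since $J_1(e)$ is an interval containing them and $x(e_i)$, it also contains $x(S^+(e_i))$. Thus $e\in F^+$.

Put $T_i=S^+(e_i)$. For each $j\neq i$, the $j$-line through $e$ has $t$ hyperedges of $F^+$ before $e$; let $T_j$ be the set of their $j$-th entries. These hyperedges all have $i$-th entry $e_i$, so the $1$-side of each box in $T_j$ contains $x(T_i)$. Hence every $e'\in T_1\times\cdots\times T_r$ satisfies $p_1(e')\in J_1(e')$. Moreover, $e'_j\prec e_j$ for all $j$, so monotonicity gives $p_c(e')\in J_c(e')$ for $c\geq2$. Therefore $T_1\times\cdots\times T_r\subseteq\E(H)$, a contradiction.
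\end{proof}

\subsection{Partitioning the hyperedges into monotone sets}\label{sec:label}

Let $b\geq2$ and $h$ be integers with $b^h\geq 2rn$. We regard intervals as sets of integers. Take the complete $b$-ary tree with leaves $1,\ldots,b^h$, and identify each \emph{node} with the interval of leaves below it. A \emph{run} is a union of one or more consecutive children of a node. Each leaf lies in $h$ non-root nodes. It lies in at most $b^2h$ runs, as each of its $h$ proper ancestors gives at most $b^2$ runs.

\begin{claim}\label{cl:tree}
Every interval $J\subseteq[1,b^h]$ has a partition into at most $2h$ runs, and hence also a partition into at most $2bh$ non-root nodes.
\end{claim}

\begin{proof}
The maximal non-root nodes contained in $J$ partition $J$, and those with a common parent form a run. Such a parent is the root, or meets $J$ without being contained in it. In both cases it is a proper ancestor of an endpoint of $J$, so there are at most $2h$ parents.
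\end{proof}

Fix these two partitions for every interval.

\begin{lemma}\label{lem:label}
$\E(H)$ can be partitioned into monotone sets so that every line meets at most $2r\big((2h)^{d-1}+b^{2d-3}h^{d-2}\big)$ of them.
\end{lemma}

\begin{proof}
We give each hyperedge $e$ a label $(m,\sigma,V_2,\ldots,V_d)$ and group the hyperedges by their labels.

\medskip\noindent\textbf{The labels.}
Let $V_2$ be the largest node that contains $p_2(e)$ but not all of $J_2(e)$. It exists because $J_2(e)$ has two distinct endpoints, and it is not the root. Choose an endpoint $z$ of $J_2(e)$ outside $V_2$. Let $\sigma\in\{\text{left},\text{right}\}$ record which endpoint it is, and let $m\neq i_2$ be the index for which $z$ is the $\sigma$-endpoint of the $2$-side of $e_m$. As the parent of $V_2$ contains $J_2(e)$, we have:
\begin{enumerate}
\item[(a)] $V_2$ is a child of the smallest node containing $J_2(e)$;
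\item[(b)] $V_2$ is the largest node containing $p_2(e)$ but not $z$.
\end{enumerate}
For $c\geq3$, take the partition of $J_c(e)$ into runs if $i_c=m$, and its partition into nodes otherwise. Let $V_c$ be the part that contains $p_c(e)$.

\medskip\noindent\textbf{Each class is monotone.}
Let $F$ be the set of hyperedges with a given label, and let $e'\in B_1\times\cdots\times B_r$. For $c\geq3$, all points $x_c(a)$ with $a\in B_{i_c}$ lie in $V_c$, while the $c$-sides of all boxes in the other $B_j$ contain $V_c$. So $p_c(e')\in J_c(e')$.

For $c=2$, assume by symmetry that $\sigma=\text{left}$. All points $x_2(a)$ with $a\in B_{i_2}$ lie in $V_2$, while the $2$-sides of all boxes in the other $B_j$ begin to the left of $V_2$. So $p_2(e')\in J_2(e')$ if and only if $p_2(e')$ is at most the right endpoint of the $2$-side of $e'_j$ for every $j\neq i_2$. Order $B_{i_2}$ by increasing $x_2$, and each other $B_j$ by decreasing right endpoint of the $2$-side. The inequalities hold for every $e\in F$, and they are preserved when entries are replaced by earlier ones. Thus $F$ is monotone.

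\medskip\noindent\textbf{Each line meets few classes.}
Fix a $j$-line and one of the at most $2r$ pairs $(m,\sigma)$. We use~\eqref{eq:const} to count the sequences $(V_2,\ldots,V_d)$ that occur with this pair on the line.

\smallskip\noindent\emph{Case 1: $j=m$.}
Since $m\neq i_2$, the point $p_2$ is constant, which leaves $h$ choices for $V_2$. Let $c\geq3$. If $i_c=m$, then $J_c$ is constant and $V_c$ is one of the at most $2h$ runs in its partition. Otherwise $p_c$ is constant and $V_c$ is one of the $h$ non-root nodes containing it. This gives at most $(2h)^{d-1}$ sequences.

\smallskip\noindent\emph{Case 2: $j\neq m$.}
If $j=i_2$, then $J_2$ is constant and (a) leaves $b$ choices for $V_2$. Otherwise $p_2$ and $z$ are both constant, and (b) determines $V_2$. For $c\geq3$, either $J_c$ or $p_c$ is constant, which leaves at most $\max(2bh,b^2h)=b^2h$ choices for $V_c$. This gives at most $b(b^2h)^{d-2}=b^{2d-3}h^{d-2}$ sequences.
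\end{proof}

\subsection{Proof of Theorem~\ref{thm:boxes}}

Sum the bound of Lemma~\ref{lem:mark} over the classes of Lemma~\ref{lem:label}. Including the factor $r^d$ from Section~\ref{sec:norm}, the original hypergraph has at most
\[
r^d\cdot 2t\cdot rn^{r-1}\cdot 2r\big((2h)^{d-1}+b^{2d-3}h^{d-2}\big)
\]
hyperedges. Take $b=\lceil(\log n)^{1/(2d)}\rceil$ and $h=\lceil\log_b(2rn)\rceil$. Then both $h$ and $b^{2d-3}$ are $O_{r,d}(\frac{\log n}{\log\log n})$, and the theorem follows. \qed

\section{Intersection Hypergraphs of Pseudo-Discs}\label{sec:pd}

Following~\cite{CH,CKS}, we group the points of the plane by depth and apply a shallow cutting to each group. The new step is to cut several families at once, each with its own weight.

\subsection{Weighted shallow cuttings}

A region \emph{crosses} a set if it meets the set but does not contain it. In a weighted family, the \emph{depth} of a point is the total weight of the regions containing it. We use Matou\v{s}ek's shallow cutting lemma~\cite{Mat} in the weighted form of Chekuri, Clarkson and Har-Peled~\cite{CCH} (see also~\cite[Theorem 5.1]{CH}). Since pseudo-discs have linear union complexity~\cite{KLPS}, it gives the following.

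\begin{lemma}[Shallow cutting lemma]\label{lem:cut}
Consider a finite family of $y$-monotone pseudo-discs in general position, with positive weights of total $W\geq1$. For every $D\geq1$, the points of depth at most $D$ can be covered by $O_D(W)$ sets, called cells, such that the regions crossing any one cell have total weight at most $1$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:pd}}

We may assume $t\leq n$, as otherwise $|\E(H)|\leq n^r\leq tn^{r-1}$. The \emph{profile} of a point $x$ is the vector $k=(k_1,\ldots,k_r)$, where $k_i$ is the smallest of the numbers $t,2t,4t,\ldots$ such that $x$ lies in at most $4k_i$ members of $A_i$. If $k_i>t$, then $x$ lies in more than $2k_i$ members of $A_i$. Hence every $k_i$ is at most $n$. Also, some $k_i$ equals $t$, since otherwise the regions containing $x$ would give a copy of $K^r_{t,\ldots,t}$.

\begin{claim}\label{cl:profile}
Let $k$ be a profile with $t=k_1\leq k_2\leq\cdots\leq k_r$. The points of profile $k$ can be covered by $O_r(n/k_2)$ cells, each of which meets at most $5k_i$ members of $A_i$ for every $i$.
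\end{claim}

\begin{proof}
Let $I=\{1,\ldots,r\}$ if $k_2=t$, and $I=\{2,\ldots,r\}$ otherwise. Consider only the families $A_i$ with $i\in I$, and give each member of $A_i$ weight $1/k_i$. The total weight is between $1$ and $rn/k_2$, and every point of profile $k$ has depth at most $4r$. So Lemma~\ref{lem:cut} covers these points by $O_r(n/k_2)$ cells. Discard the cells that contain none of them.

Let $\Delta$ be a remaining cell, let $x\in\Delta$ have profile $k$, and let $i\in I$. At most $k_i$ members of $A_i$ cross $\Delta$, and any other member that meets $\Delta$ contains $x$. Thus at most $5k_i$ members of $A_i$ meet $\Delta$.

It remains to treat $A_1$ when $k_2>t$. In this case, for every $i\geq2$, more than $2k_i-k_i>t$ members of $A_i$ contain all of $\Delta$. As $H$ is $K^r_{t,\ldots,t}$-free, fewer than $t$ members of $A_1$ meet $\Delta$.
\end{proof}

Assign to each hyperedge the profile of one point common to its regions. At the cost of a factor $r!$, we count only the hyperedges whose profile satisfies $t=k_1\leq\cdots\leq k_r$. By Claim~\ref{cl:profile}, the number of hyperedges with a given such profile is
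\[
O_r\Big(\frac{n}{k_2}\cdot k_1k_2\cdots k_r\Big)=O_r(tn\,k_3\cdots k_r).
\]
There are at most $1+\log n$ possible values of $k_2$, and the possible values of each of $k_3,\ldots,k_r$ add up to at most $2n$. Summing over the profiles gives $|\E(H)|=O_r(tn^{r-1}\log n)$. \qed

\end{document}
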